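\documentclass[twoside,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\def\rmd{\mathrm{d}}
\def\R{\mathbb{R}}
\def\cE{\mathcal{E}}
\def\cU{\mathcal{U}}
\def\Ent{\mathrm{Ent}}
\def\TV{\mathrm{TV}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\begin{document}

\title{Optimal complexity of samplers for non-convex potentials:\\
from Poincar\'e to log-Sobolev inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many queries any algorithm needs to sample from $e^{-U}$ on $\R^d$, when $U$ is non-convex with $L$-Lipschitz gradient and its global minimizer is known. Under a Poincar\'e inequality with constant $\kappa/L$ we prove a lower bound of order $\kappa d$, up to logarithms, for all $\kappa$ between an absolute constant and $e^{cd}$. For bounded $\kappa$ the bound is $\Omega(d/\log d)$, and it also holds for the number of parallel rounds. Under the Lata\l a--Oleszkiewicz inequality of order $\beta\in[0,1]$, which interpolates between the Poincar\'e and the log-Sobolev inequality, the lower bound is $\widetilde\Omega(\kappa d^{1-\beta})$. The results hold in total variation and in $L^1$-Wasserstein distance, and they apply to every kinetic Langevin sampler. They remain true if exact proximal steps are available. In that model they match the guarantee of the proximal sampler, so the complexity is $\widetilde\Theta(\kappa d^{1-\beta})$.
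\end{abstract}

\section{Introduction}

We consider the problem of sampling from $\mu_U(\rmd x)\propto\exp(-U(x))\rmd x$ on $\R^d$ for a smooth, non-convex potential $U$. A standard method is to discretize the kinetic Langevin dynamics
\begin{align}\label{eq:LD}
\begin{cases}
\rmd X_t=V_t\,\rmd t\\
\rmd V_t=-\nabla U(X_t)\,\rmd t-\gamma V_t\,\rmd t+\sqrt{2\gamma}\,\rmd B_t,
\end{cases}
\end{align}
whose equilibrium has position marginal $\mu_U$. For potentials that are strongly convex at distances larger than some $R$, coupling methods give contraction of \eqref{eq:LD} \cite{EGZ} and of its discretizations \cite{Cheng,SW}. Schuh and Whalley \cite{SW} deduce complexity guarantees of order $\sqrt d$ for the Euler scheme and, under additional smoothness, of order $d^{1/4}$ for the UBU scheme. Their constants are exponential in $LR^2$, whether or not $\mu_U$ has a bottleneck.

The quantity that detects bottlenecks is the Poincar\'e constant $\kappa/L$ of $\mu_U$. It is therefore natural to ask for guarantees in terms of $\kappa$ and $d$ alone. Does some sampler retain a sublinear dependence on $d$ as soon as there is a spectral gap? Can momentum reduce the dependence on $\kappa$ to $\sqrt\kappa$, as it does for \eqref{eq:LD} with convex potentials \cite{CLW,Lu}? We show that the answer to both questions is no, and we identify the cost.

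Let us first review the known upper bounds. Functional inequalities have been used to analyse overdamped Langevin schemes \cite{VW,CELSZ}, kinetic schemes \cite{ZCLBE} and the proximal sampler \cite{LST,CCSW,FYC}. Under a log-Sobolev inequality the proximal sampler needs $\widetilde{\mathcal O}(\kappa)$ steps, and the best bounds on the number of gradient evaluations have a small dimension exponent, such as $1/5$ in \cite{CCLZ}. Samplers with subpolynomial dimension dependence have appeared recently \cite{OpenAI,Guo}. Under a Poincar\'e inequality the guarantees contain the initial R\'enyi divergence as an additional factor, and this factor is of order $d$ even for a start at the mode. Under the Lata\l a--Oleszkiewicz inequality of order $\beta$ the factor is $d^{1-\beta}$ \cite{CELSZ,CCSW}. Langevin Monte Carlo itself cannot avoid a dependence on the initial divergence \cite{MFHBE}. As far as we know, it was open whether another algorithm can.

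Much less is known about lower bounds for arbitrary algorithms. Without isoperimetry, exponentially many queries are needed \cite{GLR,HZ}. Gaussian targets require $\widetilde\Omega(\min(\sqrt\kappa\log d,d))$ queries \cite{CDLLN}. The closest result to ours is due to Zhou and Suzuki \cite{ZS}. They prove a lower bound $\Omega(\kappa)$ under a log-Sobolev inequality for $d\gtrsim\log^2\kappa$, and a lower bound $\exp(\Omega(\log^{1/3}d))$ for strongly log-concave targets with condition number $2$. For bounded $\kappa$, these bounds under isoperimetry are all subpolynomial in $d$.

Our main result is the lower bound $\widetilde\Omega(\kappa d^{1-\beta})$ for all randomized algorithms and all $\beta\in[0,1]$. It holds even when the global minimizer is given, all derivatives of $U$ can be evaluated, and exact proximal steps are allowed. For the Poincar\'e inequality, which is the case $\beta=0$, it reads $\widetilde\Omega(\kappa d)$. The proximal sampler attains the bound up to logarithms, so the complexity with proximal steps is determined along the whole scale from Poincar\'e to log-Sobolev. For algorithms restricted to gradients we prove only the lower bound. The remaining gap is the gradient cost of one proximal step, see Remark~\ref{rem:grad}.

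The proof builds a chain of hidden stages that must be found in order. Such chains are classical in lower bounds for optimization \cite{CDHS}, and \cite{ACDFSW} multiplies their length by a random delay per stage. Hiding mass in one of many small regions is the idea behind \cite{GLR,HZ} and the log-Sobolev bound of \cite{ZS}. The new step is to combine the two so that the Poincar\'e constant of the Gibbs measure is that of a single stage, however long the chain is. The mechanism resembles the East model \cite{AD}, where a front crosses the system in linear time although the spectral gap stays bounded from below.

\paragraph{Notation}
The letters $c,C$ denote positive absolute constants that may change from line to line. A tilde on $\mathcal O$, $\Omega$ or $\Theta$ hides powers of $\log(\kappa d)$. We write $\TV$ for the total variation distance and $\mathcal W_1$ for the Euclidean $L^1$-Wasserstein distance. Test functions $f$ are bounded and Lipschitz, and $\cE_\mu(f)=\int|\nabla f|^2\rmd\mu$. A probability measure $\mu$ has log-Sobolev constant at most $\Gamma$ if $\Ent_\mu(f^2)\le2\Gamma\cE_\mu(f)$ for all $f$.

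\paragraph{Outline of the paper}
Section~\ref{sec:prelim} fixes the model of computation and the assumptions, and sketches the argument. The results are stated in Section~\ref{sec:main}. Section~\ref{sec:constr} constructs the hard potentials, and Section~\ref{sec:proofs} contains the proofs.

\section{Samplers and preliminaries}\label{sec:prelim}

\subsection{Samplers and oracles}

A \emph{sampler} is a randomized algorithm that knows $d$ and the parameters $L,\kappa,\beta$ below. It makes adaptive queries and then outputs a point of $\R^d$. Computation between queries is free. Two types of queries are allowed, and they may be mixed.
\begin{itemize}
\item A \emph{local query} at $x$ returns the germ of $U$ at $x$, and hence the value and all derivatives.
\item A \emph{proximal query} at $(x,\eta)$, with $0<\eta\le1/L$, returns a fresh exact sample from the density proportional to $x'\mapsto\exp(-U(x')-|x'-x|^2/(2\eta))$.
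\end{itemize}
The Euler, BU and UBU discretizations of \eqref{eq:LD} use one local query per step. Higher order integrators, Metropolis corrections, tempering and adaptive choices of the step size and the friction also fit into this model. The \emph{proximal sampler} \cite{LST} moves from $x$ by drawing $x'\sim\mathcal N(x,\eta I_d)$ and making a proximal query at $(x',\eta)$.

\subsection{Assumptions}

\begin{assumption}\label{ass:smooth}
The potential $U$ is twice continuously differentiable, $\nabla U$ is $L$-Lipschitz, $e^{-U}$ is integrable, and $U$ attains its global minimum at the origin.
\end{assumption}

\begin{assumption}\label{ass:LO}
The measure $\mu_U$ satisfies the Lata\l a--Oleszkiewicz inequality \cite{LO} of order $\beta\in[0,1]$ with constant $\kappa/L$. That is, for all $p\in(1,2)$ and all $f$,
\begin{align}\label{eq:LO}
\|f\|_{L^2(\mu_U)}^2-\|f\|_{L^p(\mu_U)}^2\le\frac\kappa L\,(2-p)^\beta\,\cE_{\mu_U}(f).
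\end{align}
\end{assumption}

We denote by $\cU_\beta(d,L,\kappa)$ the class of potentials satisfying both assumptions. For $\beta=0$, \eqref{eq:LO} is equivalent to the Poincar\'e inequality $\mathrm{Var}_{\mu_U}(f)\le(\kappa/L)\cE_{\mu_U}(f)$, and it implies this inequality for every $\beta$. For $\beta=1$ it is equivalent to the log-Sobolev inequality, up to an absolute factor in the constant. The parameter $\kappa$ is invariant under dilations of $\R^d$.

\subsection{Sketch of the construction}

Most of the mass of our target lies at the end of a chain of $n\approx d/k$ stages, where $k\approx\log(\kappa d)$ in the Poincar\'e case. Stage $i$ has a \emph{search block} $y_i\in\R^\ell$ and a \emph{key block} $z_i\in\R^k$, each with a hidden sign vector.

The stage contributes to $U$ only if $z_{i-1}$ is close to its hidden orthant. Guessing that orthant succeeds with probability $e^{-ck}$, so in effect the stages have to be visited in order. When stage $i$ is active, a well appears in one of the $M=2^\ell$ orthants of $y_i$, and it takes about $M$ queries to find it. Once $y_i$ lies in the well, a force leads $z_i$ to its own orthant and activates stage $i+1$. The total cost is of order $Mn$. One further block $w$, of dimension comparable to $d$, switches the chain off near $w=0$. This makes the origin the global minimizer, while typical points are unaffected.

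To bound the Poincar\'e constant, we split the state space according to the first block that is not in its good set. Given all other blocks, this block relaxes in time of order $M$ up to logarithms, or of order $1/k$ if $\ell=0$. The later stages only push it towards its good set. Each block therefore satisfies a Hardy-type inequality involving only its own partial gradient, and these inequalities add up without a factor $n$. Where all blocks are good, the measure is a product and satisfies a log-Sobolev inequality.

\section{Main results}\label{sec:main}

\subsection{Lower bound for all samplers}

\begin{theorem}[Lower bound]\label{thm:lower}
There are absolute constants $c,C>0$ with the following property. Let $\beta\in[0,1]$, $L>0$, $\kappa\ge C$ and $d\ge C\log\kappa$. Suppose that, for every $U\in\cU_\beta(d,L,\kappa)$, a sampler makes in expectation at most
\begin{align}\label{eq:lower}
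c\,\max\Big(\frac{\kappa\,d^{1-\beta}}{\log^{4+3\beta}(\kappa d)},\ \min\Big(\kappa\,d^{1-\beta},\frac d{\log(\kappa d)}\Big)\Big)
\end{align}
local and proximal queries. Then there is a smooth $U\in\cU_\beta(d,L,\kappa)$ for which the law $\nu$ of the output satisfies
\begin{align}\label{eq:fail}
\TV(\nu,\mu_U)\ge\frac23\qquad\text{and}\qquad\mathcal W_1(\nu,\mu_U)\ge c\sqrt{d/L}.
\end{align}
\end{theorem}

\begin{proof}
See Section~\ref{sec:proof_lower}.
\end{proof}

Taking $\beta=0$ gives the following statement.

\begin{corollary}[Poincar\'e inequality]
Under Assumption~\ref{ass:smooth} and a Poincar\'e inequality with constant $\kappa/L$, where $\kappa\ge C$ and $d\ge C\log\kappa$, sampling to total variation error $1/2$ requires $\Omega(\kappa d/\log^4(\kappa d))$ queries. If $\kappa$ is a sufficiently large absolute constant, it requires $\Omega(d/\log d)$ queries.
\end{corollary}

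For $0<\beta<1$ and bounded $\kappa$, the bound \eqref{eq:lower} is $\Omega(d^{1-\beta})$ as $d\to\infty$, without logarithmic loss. For $\beta=1$ it recovers the log-Sobolev bound of \cite{ZS} up to logarithms.

\begin{remark}[Kinetic Langevin samplers]
For bounded $\kappa$, the hard potentials are strongly convex at distances larger than $R$ in the sense of \cite{SW}, with convexity constant $cL$ and $LR^2\le Cd$. Their Hessian is $L^{3/2}$-Lipschitz. Both facts follow from Lemma~\ref{lem:reg} with $\ell=0$. Hence the $\mathcal O(\sqrt d)$ guarantees of \cite{SW} have no analogue in which the contraction constants are replaced by a function of the spectral gap. This is true for every integrator, step size and friction.
\end{remark}

\subsection{Complexity guarantees for the proximal sampler}

The matching upper bound is due to Chen, Chewi, Salim and Wibisono \cite{CCSW}. We record a version that is uniform in $\beta$.

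\begin{proposition}\label{prop:upper}
Let $d\ge4$, $\kappa\ge1$, $\varepsilon\in(0,1)$, $U\in\cU_\beta(d,L,\kappa)$ and $\Delta=\frac d2\log(e\kappa)$. Run the proximal sampler with $\eta=1/(2L)$ from $\mathcal N(0,I_d/L)$. After $m\ge4\kappa\Delta^{1-\beta}\log(\Delta/\varepsilon^2)$ steps, its law is within total variation distance $\varepsilon$ of $\mu_U$.
\end{proposition}

\begin{proof}
See Section~\ref{sec:proof_upper}.
\end{proof}

\begin{corollary}[Optimal complexity]
Let $\beta\in[0,1]$, $\kappa\ge C$ and $d\ge C\log\kappa$. With local and proximal queries, the complexity of sampling over $\cU_\beta(d,L,\kappa)$ to a fixed total variation error $\varepsilon\le1/2$ is $\widetilde\Theta(\kappa d^{1-\beta})$.
\end{corollary}

\begin{remark}[Gradient queries]\label{rem:grad}
For $\eta=1/(2L)$, a proximal query asks for a sample from a strongly log-concave density with condition number at most $3$. If this can be done to error $\varepsilon/m$ with $q$ gradient evaluations, then the gradient complexity lies between $\widetilde\Omega(\kappa d^{1-\beta})$ and $\widetilde{\mathcal O}(\kappa d^{1-\beta}q)$. One may take $q=\widetilde{\mathcal O}(d^{1/5})$ by \cite{CCLZ}. Any implementation with $q=(dm/\varepsilon)^{o(1)}$ makes both exponents in Theorem~\ref{thm:lower} sharp for gradient queries as well. See \cite{OpenAI,Guo} for subpolynomial samplers; we do not rely on these works.
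\end{remark}

\begin{remark}[Warm starts]
Let $\Delta$ be an integer with $C\log\kappa\le\Delta\le d$. Take the product of the hard measures in dimension $\Delta$ with $\mathcal N(0,I_{d-\Delta}/L)$. Inequality \eqref{eq:LO} tensorizes \cite{LO}, and by Lemma~\ref{lem:reg} all these targets satisfy $\nu_0\le e^\Delta\mu_U$ for one explicit Gaussian $\nu_0$. So $\widetilde\Omega(\kappa\Delta^{1-\beta})$ queries are needed from an $e^\Delta$-warm start. The proof of Proposition~\ref{prop:upper} gives the matching upper bound.
\end{remark}

\subsection{Lower bound for parallel samplers}

Under a log-Sobolev inequality with bounded $\kappa$, a polylogarithmic number of rounds of polynomially many gradient evaluations suffices \cite{ACV}. Under a Poincar\'e inequality, parallel queries give almost no gain over the bound $d/\log d$.

\begin{theorem}[Parallel lower bound]\label{thm:parallel}
Let $\kappa\ge C$, $N\ge1$ and $d\ge2$ with $d\ge C\log(Nd)$. Suppose that a sampler works in at most $cd/\log(Nd)$ rounds, each consisting of at most $N$ simultaneous local or proximal queries. Then \eqref{eq:fail} holds for some $U\in\cU_0(d,L,\kappa)$.
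\end{theorem}

\begin{proof}
See Section~\ref{sec:proof_lower}.
\end{proof}

\section{Distance and potential construction}\label{sec:constr}

\subsection{Distance functions}

We fix four smooth functions on $\R$ once and for all.
\begin{itemize}
\item $\varphi$ vanishes on $(-\infty,0]$, $0\le\varphi''\le2$, and $\varphi''=2$ on $[1,\infty)$.
\item $g$ is non-increasing, equal to $1$ on $(-\infty,25]$ and to $0$ on $[36,\infty)$.
\item $\psi$ is non-increasing, equal to $30-s$ on $(-\infty,25]$ and to $0$ on $[36,\infty)$.
\item $\chi$ is non-negative and non-decreasing, $\chi'$ has compact support, $\chi'=15$ on $[-15,15]$, and $\chi''\le1/2$.
\end{itemize}
The conditions on $\varphi$ imply
\begin{align}\label{eq:phi}
\varphi(s)\ge(s-1)_+^2,\qquad\varphi'(s)^2\le4\varphi(s),\qquad s\varphi'(s)\ge\varphi(s).
\end{align}

Let $C_1\ge300$ be an absolute constant, to be fixed in Lemma~\ref{lem:reg}. Given integers $k\ge1$ and $\ell\ge0$, put $M=2^\ell$ and $n=\lfloor d/(C_1k)\rfloor$. We call $(k,\ell)$ \emph{admissible} if
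\begin{align}\label{eq:adm}
n\ge1\qquad\text{and}\qquad Mn^2e^{-k/8}\le\frac1{100}.
\end{align}
We assume this from now on. It implies $\ell\le k$ and $(2n+1)e^{-k}\le1/100$. Set
\begin{align*}
d_0=d-n(k+\ell),\quad\rho=\sqrt{d_0-1},\quad k_0=\frac{\rho^2}{144},\quad\sigma=8\ell\sqrt k,\quad\Gamma=3+\sigma^2.
\end{align*}
Then $nk\le C_1nk/288\le d/288\le k_0\le d$.

We write points of $\R^d$ as $x=(w,y_1,z_1,\dots,y_n,z_n)$, with $w\in\R^{d_0}$, $y_i\in\R^\ell$ and $z_i\in\R^k$. The hidden parameter is $\theta=(v_i,u_i)_{i=1}^n$, with $v_i\in\{\pm1\}^\ell$ and $u_i\in\{\pm1\}^k$. Define
\begin{align*}
D^w(w)=(|w|-\rho)^2,\quad
D_i^y(y)=\sum_{j=1}^\ell\varphi(8\sqrt k-v_{ij}y_j),\quad
D_i^z(z)=\sum_{j=1}^k\varphi(15-u_{ij}z_j).
\end{align*}
The last two functions are convex, and they are smooth versions of the squared distance to a shifted orthant. Each of the three functions satisfies $|\nabla D|^2\le4D$, so $\sqrt D$ is $1$-Lipschitz. If $\ell=0$, the blocks $y_i$ are absent and $D_i^y=0$.

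A block is called \emph{good} if $D^w(w)\le25k_0$, $D_i^y(y_i)\le25k$ or $D_i^z(z_i)\le25k$, respectively. Let $G_\theta\subset\R^d$ be the set on which all blocks are good.

\subsection{The potential}

Let $H_i(z)=\sum_{j=1}^k\chi(u_{ij}z_j)$. The energy of stage $i$ is
\begin{align*}
S_i=k\,\psi\big(D_i^y(y_i)/k\big)+g\big(D_i^y(y_i)/k\big)H_i(z_i)\ \ge0.
\end{align*}
Each stage is switched on by the preceding key. We set $W_1=S_1$ and
\begin{align*}
W_i=g\big(D_{i-1}^z(z_{i-1})/k\big)\,S_i\qquad\text{for }2\le i\le n.
\end{align*}
The potential is
\begin{align}\label{eq:U}
U_\theta(x)=\frac{|w|^2}2+\sum_{i=1}^n\Big(\frac{|y_i|^2}{2\sigma^2}+\frac{|z_i|^2}2\Big)-F(x),
\qquad F=g\big(D^w(w)/k_0\big)\sum_{i=1}^nW_i.
\end{align}
We abbreviate $\mu_\theta=\mu_{U_\theta}$. We denote by $\nu_0$ the Gaussian measure belonging to the quadratic part of \eqref{eq:U}, which does not depend on $\theta$.

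\section{Proofs}\label{sec:proofs}

\subsection{Regularity of the potential}

\begin{lemma}\label{lem:reg}
There are absolute constants $C_1,C_2$ and $L_*\ge8C_2+8$ such that $U_\theta$ is smooth, $\|\nabla^2U_\theta\|\le L_*$, $\|\nabla^3U_\theta\|\le L_*^{3/2}$, and the origin is the unique global minimizer of $U_\theta$. Moreover,
\begin{align*}
0\le F\le d,\qquad|\nabla F|^2\le Cd,\qquad\max\big(|\nabla_{y_i}F|,|\nabla_{z_i}F|\big)\le C_2\sqrt k .
\end{align*}
\end{lemma}

\begin{proof}
For $m\ge1$, call a smooth function $m$-regular if it is bounded by $C$, its gradient is bounded by $Cm^{-1/2}$, and its second and third derivatives are bounded by $C/m$ in operator norm. A product of boundedly many $m$-regular functions is $m$-regular.

The function $H_i/k$ is $k$-regular. For $D=D_i^y$ or $D=D_i^z$, the second and third derivatives of $D$ are diagonal and bounded, and $|\nabla D|^2\le144k$ on $\{D\le36k\}$. By the chain rule, $g(D/k)$ and $\psi(D/k)$ are $k$-regular. On $\{D^w\le36k_0\}$ we have $|w|\ge\rho/2$, so $D^w$ is smooth there with bounded second and third derivatives. Hence $g(D^w/k_0)$ is $k_0$-regular.

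It follows that $W_i/k$ is $k$-regular, with constants that do not depend on $C_1$. In particular $\sum_iW_i\le Cnk$, and we fix $C_1$ so large that $\sum_iW_i\le k_0$. Each block enters at most two of the $W_i$. This gives the bound on the partial gradients of $F$. It also gives $|\nabla\sum_iW_i|^2\le Cnk\le Ck_0$, and shows that the second and third derivatives of $\sum_iW_i$ are bounded by $C$. Thus $\sum_iW_i/k_0$ and $F/k_0$ are $k_0$-regular, which proves the remaining derivative bounds.

Finally, if $F(x)\ne0$, then $|w|^2/2\ge\rho^2/8=18k_0>F(x)$. So $U_\theta(x)>0=U_\theta(0)$ for all $x\ne0$.
\end{proof}

\subsection{Functional inequalities}

The goal of this subsection is the following result.

\begin{proposition}\label{prop:LO}
We have $\mu_\theta(G_\theta)\ge0.99$. There is an absolute constant $C_3\ge1$ such that, for every $\beta\in[0,1]$, the potential $U_\theta$ belongs to $\cU_\beta(d,L_*,\kappa)$ whenever
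\begin{align*}
\kappa\ge\begin{cases}C_3\,(1+d^\beta/k)&\text{if }\ell=0,\\ C_3\,Mk^{3+3\beta}d^\beta&\text{if }\ell\ge1.\end{cases}
\end{align*}
\end{proposition}

We use three standard facts from \cite{BGL}. The restriction of an $a$-strongly log-concave measure to a convex set has Poincar\'e and log-Sobolev constants at most $1/a$. The uniform measure on the unit sphere $\mathbb S^m$ has log-Sobolev constant at most $1/m$. Log-Sobolev inequalities tensorize. In addition, if $\mu$ has log-Sobolev constant at most $\Gamma$, then Jensen's inequality gives
\begin{align}\label{eq:jensen}
\log\frac1{\mu(f\ne0)}\int f^2\rmd\mu\le\Ent_\mu(f^2)\le2\Gamma\,\cE_\mu(f).
\end{align}

We start with estimates for single blocks. The first one uses a Lyapunov function, as in \cite{BBCG}.

\begin{lemma}\label{lem:key}
Let $(V,D,m)$ be either $(|z|^2/2-H_i(z),\,D_i^z,\,k)$ or $(|w|^2/2,\,D^w,\,k_0)$. For $t\ge0$, let $\mu\propto\exp(-V+t\,g(D/m))$. Then
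\begin{align*}
\int_{\{D>25m\}}f^2\rmd\mu\le\frac8m\,\cE_\mu(f)+e^{-m}\int f^2\rmd\mu .
\end{align*}
\end{lemma}

\begin{proof}
We first check that
\begin{align}\label{eq:drift}
\Delta D-\nabla V\cdot\nabla D\le2m-D/2 .
\end{align}
In the first case $\Delta D\le2k$, and with $s_j=u_{ij}z_j$,
\begin{align*}
\nabla V\cdot\nabla D=\sum_j\varphi'(15-s_j)\big(\chi'(s_j)-s_j\big).
\end{align*}
Terms with $s_j\ge15$ vanish. For $s\le15$ we have $\chi'(s)-s\ge(15-s)/2$, as is seen separately for $s\ge-15$ and for $s<-15$. By \eqref{eq:phi} the sum is at least $D/2$. In the second case, for $w\ne0$, the left-hand side of \eqref{eq:drift} equals
\begin{align*}
2+2(|w|-\rho)\Big(\frac{\rho^2}{|w|}-|w|\Big)=2-2D\,\frac{|w|+\rho}{|w|}\le2-2D .
\end{align*}

Let $\mathcal L=\Delta-\nabla V\cdot\nabla+(t/m)\,g'(D/m)\nabla D\cdot\nabla$, which is symmetric with respect to $\mu$. Since $g'\le0$, we have $\mathcal LD\le2m-D/2$ for every $t\ge0$. For $\Phi=1+e^{(D-25m)/16}$, the bound $|\nabla D|^2\le4D$ yields
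\begin{align*}
\mathcal L\Phi=(\Phi-1)\Big(\frac{\mathcal LD}{16}+\frac{|\nabla D|^2}{256}\Big)\le(\Phi-1)\,\frac{8m-D}{64}.
\end{align*}
On $\{D>25m\}$ we have $(\Phi-1)/\Phi\ge1/2$, so $-\mathcal L\Phi/\Phi\ge m/8$. On $\{8m\le D\le25m\}$ we have $-\mathcal L\Phi/\Phi\ge0$. On $\{D<8m\}$ we have $\Phi-1\le e^{-m}$, so $-\mathcal L\Phi/\Phi\ge-e^{-m}m/8$. For compactly supported $f$, integration by parts gives
\begin{align*}
\int\frac{-\mathcal L\Phi}\Phi f^2\rmd\mu=\int\Big(2f\,\nabla f\cdot\nabla\log\Phi-f^2|\nabla\log\Phi|^2\Big)\rmd\mu\le\cE_\mu(f).
\end{align*}
The singularity of $D^w$ at the origin produces no boundary term, because $\Phi$ is locally Lipschitz and $d_0\ge2$. This proves the claim for compactly supported $f$, and the general case follows by a cut-off.
\end{proof}

\begin{lemma}\label{lem:search}
Let $\ell\ge1$, $t\ge0$, $D=D_i^y$, and let
$\mu\propto\exp\big(-|y|^2/(2\sigma^2)+k\psi(D/k)+t\,g(D/k)\big)$. Then
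\begin{align*}
\int_{\{D>25k\}}f^2\rmd\mu\le20M\sigma^2\,\cE_\mu(f)+e^{-k}\int f^2\rmd\mu .
\end{align*}
\end{lemma}

\begin{proof}
Let $\nu=\mathcal N(0,\sigma^2I_\ell)$ and $O=\{y:v_{ij}y_j\ge8\sqrt k\text{ for all }j\}$. Note that $D=0$ on $O$. A standard normal variable exceeds $1/\ell$ with probability at least $(1-0.8/\ell)/2$. Hence $\nu(O)\ge2^{-\ell}(1-0.8/\ell)^\ell\ge1/(5M)$.

Write $f_K$ for the $\nu$-average of $f$ over a set $K$. If $K\supset O$ is convex, then $(f_K-f_O)^2\le\nu(O)^{-1}\int_K(f-f_K)^2\rmd\nu$. By the Poincar\'e inequality on $K$,
\begin{align*}
\int_K(f-f_O)^2\rmd\nu\le\Big(1+\frac{\nu(K)}{\nu(O)}\Big)\int_K(f-f_K)^2\rmd\nu\le10M\sigma^2\int_K|\nabla f|^2\rmd\nu .
\end{align*}
The density $\rmd\mu/\rmd\nu$ is a non-increasing function of the convex function $D$. Its non-empty superlevel sets are therefore convex and contain $O$. Integrating the last inequality over the levels gives
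\begin{align*}
\int(f-f_O)^2\rmd\mu\le10M\sigma^2\,\cE_\mu(f).
\end{align*}
The density is constant on $O$, so $f_O^2\le\mu(O)^{-1}\int f^2\rmd\mu$. On $\{D>25k\}$ it is at most $e^{-25k}$ times this constant, so
\begin{align*}
\frac{\mu(D>25k)}{\mu(O)}\le5Me^{-25k}\le\frac{e^{-k}}2 .
\end{align*}
The claim follows from $f^2\le2(f-f_O)^2+2f_O^2$.
\end{proof}

The next lemma is the reason why the length of the chain does not enter the Poincar\'e constant. Put $\Lambda=8/k+20M\sigma^2$.

\begin{lemma}\label{lem:chain}
For all $f$,
\begin{align*}
\int_{G_\theta^c}f^2\rmd\mu_\theta\le\Lambda\,\cE_{\mu_\theta}(f)+\frac1{100}\int f^2\rmd\mu_\theta .
\end{align*}
Moreover, $\mu_\theta(\,\cdot\mid G_\theta)$ has log-Sobolev constant at most $\Gamma$.
\end{lemma}

\begin{proof}
Number the blocks in the order $w,y_1,z_1,\dots,y_n,z_n$. Let $A_j$ be the set on which the first $j$ blocks are good, with $A_0=\R^d$. Fix all blocks except the $j$-th, and suppose that the first $j-1$ blocks are good. By \eqref{eq:U}, the conditional law of the $j$-th block has the following form.
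\begin{itemize}
\item For $w$, it is the measure of Lemma~\ref{lem:key} with $t=\sum_iW_i$.
\item For $y_i$, it is the measure of Lemma~\ref{lem:search} with $t=H_i(z_i)$.
\item For $z_i$, it is the measure of Lemma~\ref{lem:key} with $t=S_{i+1}$, where $S_{n+1}=0$.
\end{itemize}
In each case $t\ge0$, and $t$ does not depend on the $j$-th block. The set $A_{j-1}$ does not depend on this block either. Let $\nabla_j$ denote the gradient in the $j$-th block. Integrating over the other blocks and using $k_0\ge k$, we obtain
\begin{align*}
\int_{A_{j-1}\setminus A_j}f^2\rmd\mu_\theta\le\Lambda\int|\nabla_jf|^2\rmd\mu_\theta+e^{-k}\int f^2\rmd\mu_\theta .
\end{align*}
The sets $A_{j-1}\setminus A_j$ partition $G_\theta^c$, and $\sum_j|\nabla_jf|^2=|\nabla f|^2$. Since $(2n+1)e^{-k}\le1/100$, summation over $j$ proves the first claim.

On the product set $G_\theta$, all factors $g$ equal $1$ and
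\begin{align*}
U_\theta=\frac{|w|^2}2+\sum_i\Big(\frac{|y_i|^2}{2\sigma^2}+D_i^y(y_i)\Big)+\sum_i\Big(\frac{|z_i|^2}2-H_i(z_i)\Big)-30nk .
\end{align*}
So $\mu_\theta(\,\cdot\mid G_\theta)$ is a product measure. The factors for $y_i$ and $z_i$ are strongly log-concave on convex sets, with log-Sobolev constants at most $\sigma^2$ and $2$. The factor for $w$ is a standard Gaussian restricted to $7\rho/12\le|w|\le17\rho/12$. In polar coordinates it is the product of a $1$-strongly log-concave law on an interval and the uniform law on $\mathbb S^{d_0-1}$, whose constant is at most $1/\rho^2$. Since $|w|^2\le3\rho^2$, this factor has constant at most $3$. Tensorization concludes the proof.
\end{proof}

To pass from estimates on sets of small measure to \eqref{eq:LO}, we use the following known truncation argument, see \cite{BCR}.

\begin{lemma}\label{lem:profile}
Let $\mu$ be an absolutely continuous probability measure, and let $\beta\in[0,1]$. Suppose that $\int f^2\rmd\mu\le Ar^{-\beta}\cE_\mu(f)$ whenever $r\ge\log2$ and $\mu(f\ne0)\le e^{-r}$. Then for all $f$ and $p\in(1,2)$,
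\begin{align*}
\|f\|_{L^2(\mu)}^2-\|f\|_{L^p(\mu)}^2\le106A\,(2-p)^\beta\,\cE_\mu(f).
\end{align*}
\end{lemma}

\begin{proof}
Write $f=a+h$, where $a$ is a median of $f$. By homogeneity we may assume $\|h\|_2=1$. The hypothesis applied to $h_+$ and $h_-$ gives $1\le2A\cE_\mu(f)$.

For $j\ge1$, let $h_j=\min((|h|-2^j)_+,2^j)$. Then $\mu(h_j\ne0)\le4^{-j}\le e^{-j}$ and $\sum_j\cE_\mu(h_j)\le\cE_\mu(f)$. Hence
\begin{align*}
\sum_{j\ge1}j^\beta4^j\mu(|h|\ge2^{j+1})\le A\,\cE_\mu(f).
\end{align*}
On $\{2^{j+1}\le|h|<2^{j+2}\}$ we have $h^2\log^\beta|h|\le48\,j^\beta4^j$. On $\{1<|h|<4\}$ we have $h^2\log^\beta|h|\le2h^2$. Therefore
\begin{align*}
J:=\int_{\{|h|>1\}}h^2\log^\beta|h|\,\rmd\mu\le2+48A\,\cE_\mu(f)\le52A\,\cE_\mu(f).
\end{align*}

By the uniform convexity inequality of \cite{BCL}, the function $s\mapsto\|a+sh\|_p^2-(p-1)s^2\|h\|_p^2$ is convex. Its derivative at $s=0$ is $2a\int h\,\rmd\mu$. Thus $\|f\|_p^2\ge a^2+2a\int h\,\rmd\mu+(p-1)\|h\|_p^2$. Since $\|h\|_p\le1$,
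\begin{align*}
\|f\|_2^2-\|f\|_p^2\le1-(p-1)\|h\|_p^2\le(2-p)+2\int(h^2-|h|^p)\,\rmd\mu .
\end{align*}
The integrand is non-positive for $|h|\le1$. For $|h|>1$ it is at most
\begin{align*}
h^2\min\big(1,(2-p)\log|h|\big)\le(2-p)^\beta h^2\log^\beta|h| .
\end{align*}
So the right-hand side is at most $(2-p)^\beta(1+2J)\le106A(2-p)^\beta\cE_\mu(f)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:LO}]
Lemma~\ref{lem:chain} with $f=1$ gives $\mu_\theta(G_\theta)\ge0.99$. Now let $\mu_\theta(f\ne0)\le e^{-r}$ with $r\ge\log2$, and write $\cE=\cE_{\mu_\theta}(f)$.

\textit{Step 1: A bound for all $r$.} We have $\mu_\theta(f\ne0\mid G_\theta)\le e^{-r/2}$. So \eqref{eq:jensen} gives $\int_{G_\theta}f^2\rmd\mu_\theta\le4\Gamma\cE/r$. Together with Lemma~\ref{lem:chain}, this yields
\begin{align*}
\int f^2\rmd\mu_\theta\le2\Big(\Lambda+\frac{4\Gamma}r\Big)\cE .
\end{align*}

\textit{Step 2: A bound for large $r$.} We have $\mu_\theta=Z^{-1}e^F\nu_0$ with $0\le F\le d$, so $\nu_0(f\ne0)\le e^{d-r}$. The Gaussian $\nu_0$ has log-Sobolev constant at most $\Gamma$. We apply \eqref{eq:jensen} to $\nu_0$ and $fe^{F/2}$, and use $|\nabla F|^2\le Cd$. This gives
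\begin{align*}
(r-d)\int f^2\rmd\mu_\theta\le4\Gamma\cE+C\Gamma d\int f^2\rmd\mu_\theta .
\end{align*}
Hence $\int f^2\rmd\mu_\theta\le8\Gamma\cE/r$ as soon as $r\ge C\Gamma d$.

\textit{Step 3: Conclusion.} We use Step 1 for $r\le C\Gamma d$ and Step 2 otherwise. The hypothesis of Lemma~\ref{lem:profile} then holds with $A=C(\Gamma+(\Gamma d)^\beta\Lambda)$. If $\ell=0$, then $\Gamma=3$ and $\Lambda=8/k$. If $\ell\ge1$, then $\Gamma\le Ck^3$ and $\Lambda\le CMk^3$. Assumption~\ref{ass:smooth} holds by Lemma~\ref{lem:reg}.
\end{proof}

\subsection{Lower bounds}\label{sec:proof_lower}

By a dilation we may assume $L=L_*$. We first reduce both types of queries to a single stronger one. For $x=(w,y_1,z_1,\dots,y_n,z_n)$, let $Q(x)$ be the set of points $x'$ with $|y_i'-y_i|<\sqrt k$ and $|z_i'-z_i|<\sqrt k$ for all $i$, and with $w'$ arbitrary. A \emph{box query} at $x$ returns the restriction of $U_\theta$ to $Q(x)$.

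\begin{lemma}\label{lem:box}
One box query answers a local query exactly. It answers a proximal query up to total variation error $2ne^{-k}$.
\end{lemma}

\begin{proof}
The first claim is clear. For a proximal query at $(x,\eta)$, let $\bar x$ minimize the sum of $|\cdot-x|^2/(2\eta)$ and the quadratic part of \eqref{eq:U}. This point does not depend on $\theta$. Let $X$ be the requested sample.

Condition on all blocks of $X$ except one block $y_i$ or $z_i$. The deviation $\zeta$ of this block from the corresponding block of $\bar x$ has density proportional to $\exp(-|\zeta|^2/(2\eta')+h(\zeta))$. Here $\eta'\le\eta\le1/L_*$, $h(0)=0$, and $h$ is $C_2\sqrt k$-Lipschitz by Lemma~\ref{lem:reg}. Let $\xi\sim\mathcal N(0,\eta'I)$ in the dimension of the block, which is at most $k$. By Jensen's inequality, $\mathbb E\,e^{h(\xi)}\ge e^{-C_2k}$. On $\{|\xi|\ge\sqrt k\}$,
\begin{align*}
h(\xi)\le C_2|\xi|^2\le\frac{|\xi|^2}{4\eta'}-\Big(\frac{L_*}4-C_2\Big)k .
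\end{align*}
Since $\mathbb E\,e^{|\xi|^2/(4\eta')}\le2^{k/2}\le e^k$, we obtain
\begin{align*}
\mathbb P(|\zeta|\ge\sqrt k)\le\exp\big((2C_2+1-L_*/4)k\big)\le e^{-k}.
\end{align*}
Thus $\mathbb P(X\notin Q(\bar x))\le2ne^{-k}$. The law of $X$ conditioned on $Q(\bar x)$ is determined by the box query at $\bar x$.
\end{proof}

\begin{proposition}\label{prop:game}
Let $(k,\ell)$ be admissible. Suppose that a sampler makes in expectation at most $Mn/2000$ queries for every $U_\theta$. Then for some $\theta$, with probability at least $3/4$, its output is at distance at least $\sqrt{2nk}$ from $G_\theta$.
\end{proposition}

\begin{proof}
Let $\theta$ be uniformly distributed. It suffices to prove the bound on average over $\theta$. We stop the sampler after $T=\lfloor Mn/200\rfloor$ queries. By Markov's inequality this changes the output with probability at most $1/10$. By Lemma~\ref{lem:box}, we may replace all queries by box queries at the cost of a further probability $2nTe^{-k}$. The resulting algorithm is deterministic given a random seed that is independent of $\theta$.

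\textit{Step 1: A simulated oracle.} For $0\le j\le n$, let $U_\theta^{(j)}$ be given by \eqref{eq:U} with $\sum_{i\le j}W_i$ in place of $\sum_{i\le n}W_i$. It depends on $\theta$ only through $(v_i,u_i)_{i\le j}$.

The simulated oracle keeps a \emph{level} $j$, which is initially $0$. On a query $x$ at level $j<n$, it tests whether $v_{j+1}=\mathrm{sign}(y_{j+1})$, with the convention $\mathrm{sign}(0)=1$. If $\ell=0$, the test always succeeds. After a successful test the level increases by one. The oracle then returns the restriction of $U_\theta^{(j')}$ to $Q(x)$, where $j'$ is the current level. At level $n$ it answers truthfully.

\textit{Step 2: The simulation is accurate.} Call a query $x$ made at level $j$ \emph{lucky} if $D_i^z(z_i)<49k$ for some $i>j$. We use the same term for the output and the final level.

Suppose that a query is not lucky. Since $\sqrt{D_i^z}$ is $1$-Lipschitz, $D_i^z\ge36k$ on $Q(x)$ for all $i>j$. So $W_{j+2},\dots,W_n$ vanish on $Q(x)$. If in addition the test fails, some coordinate of $y_{j+1}$ has a non-positive product with the corresponding coordinate of $v_{j+1}$. By \eqref{eq:phi}, $D_{j+1}^y(y_{j+1})\ge(8\sqrt k-1)^2\ge49k$, and so $W_{j+1}$ vanishes on $Q(x)$ too. Whatever the outcome of the test, the simulated answer is therefore the true one. The simulated and the true run agree until the simulated run makes a lucky query.

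In the simulated run, consider the event that the $t$-th query is made at level $j$. This event, and the query on this event, are determined by the seed, $(v_i)_{i\le n}$ and $(u_i)_{i\le j}$. Hence the $u_i$ with $i>j$ are still uniform given this information. Fix $z\in\R^k$. By Hoeffding's inequality, with probability at least $1-e^{-k/8}$ there are at least $k/4$ indices $a$ with $u_{ia}z_a\le0$. In that case $D_i^z(z)\ge14^2k/4=49k$. So the probability that some query or the output is lucky is at most $(T+1)ne^{-k/8}$.

\textit{Step 3: The level grows slowly.} In the simulated run, let $\tau_i$ be the number of queries made at level $i-1$, including the successful one. Put $\tau_i=\infty$ if level $i$ is never reached. As long as the tests at level $i-1$ fail, the answers do not depend on $v_i$. So the seed and the first $i-1$ stages of $\theta$ determine a list of guesses, and $\tau_i$ is the position of the first occurrence of $v_i$ in this list. It follows that $\mathbb P(\tau_i\le M/50)\le1/50$.

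Let $n'=\lceil n/2\rceil$. If level $n'$ is reached, then $\sum_{i\le n'}\tau_i\le T\le Mn'/100$. So at least $n'/2$ of the numbers $\tau_1,\dots,\tau_{n'}$ are at most $M/50$. By Markov's inequality, this has probability at most $1/25$.

\textit{Step 4: Conclusion.} By \eqref{eq:adm}, the exceptional events above have total probability at most
\begin{align*}
\frac1{10}+2nTe^{-k}+(T+1)ne^{-k/8}+\frac1{25}\le\frac14 .
\end{align*}
Outside of them, the true output equals the simulated one and satisfies $D_i^z(z_i)\ge49k$ for all $i\ge n'$. There are at least $n/2$ such blocks. Each is at distance at least $2\sqrt k$ from its good set $\{D_i^z\le25k\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\theta$ be given by Proposition~\ref{prop:game}. The $1$-Lipschitz function $\min(\mathrm{dist}(\cdot,G_\theta),\sqrt{2nk})$ has mean at least $0.75\sqrt{2nk}$ under $\nu$. By Proposition~\ref{prop:LO}, it has mean at most $0.01\sqrt{2nk}$ under $\mu_\theta$. Likewise, $\nu(G_\theta)\le1/4$ and $\mu_\theta(G_\theta)\ge0.99$. Since $nk\ge d/(2C_1)$, this gives \eqref{eq:fail}.

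It remains to choose admissible parameters for which $U_\theta\in\cU_\beta(d,L_*,\kappa)$ and $Mn$ is large. Put $K=\kappa/(2C_3)$ and $k_*=\lceil24\log(\kappa d)\rceil$. If the constant $C$ in the theorem is large enough, then $K\ge2C_1$ and $d\ge2C_1k_*$. Every pair with $k_*\le k\le d/C_1$ and $M\le\kappa$ is admissible, because $Mn^2e^{-k/8}\le\kappa d^2/(\kappa d)^3\le1/100$.

\textit{Case 1: No search blocks.} Take $\ell=0$ and $k=\max(k_*,\lceil d^\beta/K\rceil)$. Then $k\le d/C_1$ and $C_3(1+d^\beta/k)\le\kappa$. Moreover,
\begin{align*}
Mn\ge\frac d{2C_1k}\ge c\min\Big(\kappa d^{1-\beta},\frac d{\log(\kappa d)}\Big).
\end{align*}
This proves the theorem for the second term in \eqref{eq:lower}. If $K<2k_*^{3+3\beta}d^\beta$, then the first term is at most $C$ times the second, and the proof is complete.

\textit{Case 2: $K\ge2k_*^{3+3\beta}d^\beta$.} Take $k=k_*$, and let $\ell\ge1$ be maximal with $2^\ell k_*^{3+3\beta}d^\beta\le K$. Then Proposition~\ref{prop:LO} applies, and
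\begin{align*}
Mn\ge\frac K{2k_*^{3+3\beta}d^\beta}\cdot\frac d{2C_1k_*}\ge\frac{c\,\kappa d^{1-\beta}}{\log^{4+3\beta}(\kappa d)}.
\end{align*}
This proves the theorem for the first term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parallel}]
Take $\ell=0$ and $k=\lceil24\log(Nd)\rceil$. This pair is admissible, and $U_\theta\in\cU_0(d,L_*,\kappa)$ for $\kappa\ge2C_3$. For small $c$, the number of rounds is less than $n/2$.

We modify the simulated oracle so that the level increases by one per round. Thus all queries of round $j+1$ are made at level $j$ and answered with $U_\theta^{(j+1)}$. Step 2 in the proof of Proposition~\ref{prop:game} applies without change, and the final level is less than $\lceil n/2\rceil$. There are at most $Nn$ queries. So the exceptional events have probability at most
\begin{align*}
2Nn^2e^{-k}+(Nn+1)ne^{-k/8}\le\frac4d\le\frac14 .
\end{align*}
The conclusion of Proposition~\ref{prop:game} follows, and hence \eqref{eq:fail}.
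\end{proof}

\subsection{Proximal sampler}\label{sec:proof_upper}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
We follow the heat flow argument of \cite{CCSW}. By the Poincar\'e inequality, the covariance of $\mu_U$ is at most $(\kappa/L)I_d$. Its differential entropy is therefore at most $\frac d2\log(2\pi e\kappa/L)$. The density of $\mu_U$ is maximal at the origin, so its value there is at least $(2\pi e\kappa/L)^{-d/2}$. Since $U(x)\le U(0)+L|x|^2/2$, we get $\mathcal N(0,I_d/L)\le e^\Delta\mu_U$.

Let $q=1+1/\Delta$ and $p=2/q$, so that $2-p\ge1/\Delta$. Define
\begin{align*}
\mathcal D(\nu\,|\,\mu)=\int\Big(\frac{\rmd\nu}{\rmd\mu}\Big)^q\rmd\mu-1 .
\end{align*}
For the initial law, $\mathcal D\le e-1\le2$.

Let $\nu$ be the current law. Let $\nu_t$ and $\mu_t$ be the convolutions of $\nu$ and $\mu_U$ with $\mathcal N(0,tI_d)$, and put $f_t=(\rmd\nu_t/\rmd\mu_t)^{q/2}$. The de Bruijn identity for the simultaneous heat flow \cite{CCSW} reads
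\begin{align*}
\frac{\rmd}{\rmd t}\mathcal D(\nu_t\,|\,\mu_t)=-(2-p)\,\cE_{\mu_t}(f_t).
\end{align*}
The left-hand side of \eqref{eq:LO} is subadditive over product measures \cite{LO}. For $\mathcal N(0,tI_d)$ it is at most $(2-p)t$ times the Dirichlet form \cite{Beckner}. Hence
\begin{align*}
\mathcal D(\nu_t\,|\,\mu_t)=\|f_t\|_{L^2(\mu_t)}^2-\|f_t\|_{L^p(\mu_t)}^2\le\Big(\frac\kappa L(2-p)^\beta+(2-p)t\Big)\cE_{\mu_t}(f_t).
\end{align*}
Integrating over $[0,\eta]$ shows that the Gaussian step divides $\mathcal D$ by at least $1+\Delta^{\beta-1}/(2\kappa)$. The proximal query maps $\mu_\eta$ to $\mu_U$, so it does not increase $\mathcal D$. After $m$ steps, $\mathcal D\le2\exp(-m/(4\kappa\Delta^{1-\beta}))$. Finally, the relative entropy is at most $\mathcal D/(q-1)=\Delta\mathcal D$, and Pinsker's inequality gives the claim.
\end{proof}

\end{document}
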